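\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\hh}{\mathcal H^{n-1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Second-order regularity for nonlinear elliptic systems]{Second-order regularity for nonlinear elliptic systems: all exponents in the plane, and a wider range in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
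We prove that the stress $|\nabla u|^{p-2}\nabla u$ of a solution to the planar $p$-Laplace system with right-hand side in $L^2$ belongs to $W^{1,2}$ for every $p>1$. In dimension $n\ge3$ the same holds for $p>p_n$, where $p_3\approx1.1165$ and $p_n<2/\sqrt3\approx 1.1547$ for all $n$. The range known before, in any dimension, was $p>4-2\sqrt2\approx1.1716$. The estimates are both local and global, and cover general systems with Uhlenbeck structure. They follow from a pointwise inequality in which the stress is paired with a nonlinear function of itself. The case $n\ge 3$, $1<p\le p_n$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth fields $\sigma,\tau:\Omega\to\R^{N\times n}$ on an open set $\Omega\subset\R^n$, $n\geq2$, are related by the elementary identity
\begin{equation}\label{id}
\Div\sigma\cdot\Div\tau=\Div X(\sigma,\tau)+[\sigma,\tau].
\end{equation}
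Here the divergence of a matrix is taken row by row, and
\[
X(\sigma,\tau)_j=\sum_\alpha\Big(\tau^\alpha_j\Div\sigma^\alpha-\sum_i\tau^\alpha_i\,\partial_i\sigma^\alpha_j\Big),
\qquad
[\sigma,\tau]=\sum_{\alpha,i,j}\partial_j\sigma^\alpha_i\,\partial_i\tau^\alpha_j .
\]
If $\sigma=\tau=\nabla u$, then $[\sigma,\tau]=|\nabla^2u|^2$, and \eqref{id} is the classical source of the $L^2$-theory for the Laplacian \cite{Gr}.

The corresponding question for the $p$-Laplace system
\begin{equation}\label{plap}
-\Div(|\nabla u|^{p-2}\nabla u)=f,\qquad u:\Omega\to\R^N,
\end{equation}
is whether $f\in L^2$ forces the stress $\sigma=|\nabla u|^{p-2}\nabla u$ to lie in $W^{1,2}$. Cianchi and Maz'ya showed that it does for all $p>1$ if $N=1$ \cite{CM1}, and for $p>\frac32$ if $N\ge2$ \cite{CM2}. Balci, Cianchi, Diening and Maz'ya \cite{BCDM} reached
\begin{equation}\label{old}
p>4-2\sqrt2\approx1.1716 .
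\end{equation}
Their proof amounts to a lower bound for $[\sigma,\sigma]$. They showed that this form is positive definite exactly in the range \eqref{old}, and asked whether the restriction is needed for the regularity itself. To our knowledge \eqref{old} has not been improved in any dimension.

The form $[\sigma,\sigma]$ also underlies the results for anisotropic equations in \cite{ACCFM,GM}. Estimates for \eqref{plap} with more regular data can be found in \cite{SSV,K2}, and the latter paper also treats homogeneous systems. For scalar $p$-harmonic functions, weighted Hessian estimates are derived from a pointwise inequality in \cite{DPZZ}, and Kim \cite{K1} has recently gone beyond the pointwise threshold by a covering argument. In the plane the scalar theory rests on the quasiregularity of the gradient \cite{BI,IM}, which has no counterpart for systems.

In this paper we answer the question of \cite{BCDM} in the plane, where no restriction is needed, and we improve \eqref{old} in every other dimension. Our results hold for $p>p_n$, where
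\begin{equation}\label{pn}
p_2=1,\qquad p_n=\frac{2\big(1+\sqrt{3n^2-2n}\big)}{3n+1}\quad\text{for }n\ge3 .
\end{equation}
Thus $p_3\approx1.1165$, $p_4\approx1.1269$, and $p_n$ increases to $2/\sqrt3\approx1.1547$. As in \cite{BCDM}, we deal with the more general system
\begin{equation}\label{sys}
-\Div\big(a(|\nabla u|)\nabla u\big)=f\quad\text{in }\Omega .
\end{equation}

The new idea is to use \eqref{id} with $\tau=G(\sigma)$, for a nonlinear map $G$ which keeps the singular vectors of $\sigma$ and changes its singular values. This affects neither the order of the terms in \eqref{id} nor the sign of the boundary term, but it can restore positivity. The passage from a pointwise inequality to local and global estimates follows the scheme of \cite{CM1,CM2,BCDM}. We also use the equation to constrain the trace of the Hessian, as is done in \cite{DPZZ} and in the Kato inequality of \cite{GMM}.

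For $n\ge3$ we do not reach the whole range $p>1$, and we do not claim that $p_n$ is optimal. Remark \ref{nogo} shows that the natural class of maps $G$, which suffices in the plane, cannot cover all $p>1$ when $n\geq3$.

\section{Main results}

Throughout, $n\ge2$, $N\ge2$, and $a:(0,\infty)\to(0,\infty)$ is continuously differentiable. We assume that the indices
\[
i_a=\inf_{t>0}\frac{ta'(t)}{a(t)},\qquad s_a=\sup_{t>0}\frac{ta'(t)}{a(t)}
\]
satisfy
\begin{equation}\label{hyp}
i_a>p_n-2,\qquad s_a<\infty .
\end{equation}
For $n=2$ this is just the ellipticity condition $-1<i_a\le s_a<\infty$. The corresponding assumption in \cite{BCDM} is $i_a>2-2\sqrt2$, $s_a<\infty$. We write $A(P)=a(|P|)P$, with $A(0)=0$, and $\sigma=A(\nabla u)$.

\begin{theorem}[Pointwise inequality]\label{T:point}
Assume \eqref{hyp}. There exist a map $G:\R^{N\times n}\to\R^{N\times n}$, of class $C^1$ away from the origin, and positive constants $c,C$ depending only on $n,N,i_a,s_a$, such that:
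\begin{enumerate}
\item[(i)] $G(0)=0$, and $G$ is Lipschitz continuous with constant $C$;
\item[(ii)] $G(Y)$ is a positive multiple of $Y$ whenever $Y$ has rank one;
\item[(iii)] for every $u\in C^2(\Omega,\R^N)$,
\begin{equation}\label{point}
[\sigma,G(\sigma)]\ge c\,|\nabla\sigma|^2-C\,|\Div\sigma|^2\qquad\text{in }\{\nabla u\ne0\}.
\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{id} and Young's inequality, \eqref{point} gives, with other constants,
\[
C|\Div\sigma|^2\ge\Div X(\sigma,G(\sigma))+c|\nabla\sigma|^2 .
\]

We turn to the consequences for \eqref{sys}. Square integrable data need not admit weak solutions when $n\geq3$, so we also consider the approximable solutions of \cite{BCDM}. The definitions are recalled in Sections \ref{S:spaces}--\ref{S:global}. When $n=2$, the next three theorems apply to all weak solutions with $L^2$ data.

\begin{theorem}[Local estimates]\label{T:loc}
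Assume \eqref{hyp}. Let $u$ be either an approximable local solution to \eqref{sys} with $f\in L^2_{\loc}(\Omega,\R^N)$, or a local weak solution with $f\in L^n_{\loc}(\Omega,\R^N)$. Then $\sigma\in W^{1,2}_{\loc}(\Omega,\R^{N\times n})$, and
\begin{equation}\label{locest}
R^{-1}\|\sigma\|_{L^2(B_R)}+\|\nabla\sigma\|_{L^2(B_R)}\le C\Big(\|f\|_{L^2(B_{2R})}+R^{-\frac n2-1}\|\sigma\|_{L^1(B_{2R})}\Big)
\end{equation}
for all concentric balls $B_R\subset B_{2R}\Subset\Omega$, where $C=C(n,N,i_a,s_a)$.
\end{theorem}

The global results concern the Dirichlet problem
\begin{equation}\label{dir}
-\Div A(\nabla u)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}

\begin{theorem}[Global estimates in convex domains]\label{T:conv}
Assume \eqref{hyp}, and let $\Omega$ be bounded and convex. Let $u$ be either an approximable solution to \eqref{dir} with $f\in L^2(\Omega,\R^N)$, or the weak solution with $f\in L^n(\Omega,\R^N)$. Then $\sigma\in W^{1,2}(\Omega,\R^{N\times n})$, and
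\begin{equation}\label{globest}
n^{-1/2}\|f\|_{L^2(\Omega)}\le\|\sigma\|_{W^{1,2}(\Omega)}\le C\|f\|_{L^2(\Omega)},
\end{equation}
where $C=C(N,i_a,s_a,\Omega)$.
\end{theorem}

Convexity can be replaced by the capacitary condition of \cite{CM2}. Let $\Omega$ be a bounded Lipschitz domain, with diameter $d_\Omega$ and Lipschitz characteristic $L_\Omega$. Constants will depend on these quantities only through upper bounds. Suppose that $\partial\Omega\in W^{2,1}$, let $\mathcal B$ be its weak second fundamental form, and set
\[
\mathcal K_\Omega(r)=\sup_{x\in\partial\Omega}\ \sup_{E\subset\partial\Omega\cap B_r(x)}\frac{\int_E|\mathcal B|\,d\hh}{\operatorname{cap}_{B_1(x)}(E)},\qquad 0<r<1,
\]
where $\operatorname{cap}_{B_1(x)}$ is the $2$-capacity relative to $B_1(x)$.

\begin{theorem}[Global estimates under minimal boundary regularity]\label{T:cap}
Assume \eqref{hyp}, and let $\Omega$ be a bounded Lipschitz domain with $\partial\Omega\in W^{2,1}$. There is a constant $c=c(n,N,i_a,s_a,L_\Omega,d_\Omega)>0$ such that the conclusions of Theorem \ref{T:conv} hold in $\Omega$ whenever $\lim_{r\to0^+}\mathcal K_\Omega(r)<c$.
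\end{theorem}

The limit vanishes if $\partial\Omega\in C^2$. By \cite[Lemmas 3.5 and 3.7]{CM2}, the condition also follows from the smallness assumption on Marcinkiewicz norms of $\mathcal B$ used in \cite{BCDM}. Choosing $a(t)=t^{p-2}$ we obtain the result announced above.

\begin{corollary}[The $p$-Laplace system]
Theorems \ref{T:loc}, \ref{T:conv} and \ref{T:cap} hold for system \eqref{plap} for every $p>1$ if $n=2$, and for every $p>p_n$ if $n\ge3$.
\end{corollary}

For homogeneous planar systems the method gives the differentiability of all powers of the gradient. This extends to systems a property of scalar solutions that comes from \cite{BI}.

\begin{theorem}[Planar $p$-harmonic maps]\label{T:harm}
Let $n=2$ and $p>1$, and let $u\in W^{1,p}_{\loc}(\Omega,\R^N)$ be a weak solution to \eqref{plap} with $f=0$. Then $|\nabla u|^{\beta-1}\nabla u\in W^{1,2}_{\loc}(\Omega,\R^{N\times2})$ for every $\beta>0$. In particular, $u\in W^{2,2}_{\loc}(\Omega,\R^N)$.
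\end{theorem}

The value $\beta=0$ is not allowed, as the harmonic map $z\mapsto z^2$ shows.

\section{The pointwise inequality}

Set $b(t)=ta(t)$, $\ep_0=\min\{1,1+i_a\}$ and $\ep_1=\max\{1,1+s_a\}$. Then
\begin{equation}\label{range}
p_n-1<\ep_0\le\frac{tb'(t)}{b(t)}\le\ep_1\qquad\text{for }t>0 .
\end{equation}
Nothing else about $a$ is used in this section. Hence the constants in Theorem \ref{T:point} are the same for all functions obeying \eqref{range}. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $n,N,\ep_0,\ep_1$.

At a point where $\nabla u\ne0$ we put
\[
\rho=|\nabla u|,\qquad \nu=\frac{\nabla u}{\rho},\qquad H^\alpha_{ij}=\frac{\partial_{ij}u^\alpha}{\rho},\qquad \zeta_k=\frac{\partial_k\rho}\rho=\sum_{\alpha,i}\nu^\alpha_iH^\alpha_{ik},\qquad \ep=\frac{\rho b'(\rho)}{b(\rho)} .
\]
Then
\begin{equation}\label{der}
\partial_k\nu^\alpha_i=H^\alpha_{ik}-\zeta_k\nu^\alpha_i,\qquad \partial_k\sigma=b(\rho)\,(\partial_k\nu+\ep\zeta_k\nu).
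\end{equation}
Since $\partial_k\nu\perp\nu$, we have $\ep_0b(\rho)|H|\le|\nabla\sigma|\le\ep_1b(\rho)|H|$. We call $H$ \emph{admissible} if $\Div\sigma=0$ at the point, that is, if
\begin{equation}\label{adm}
\tr H^\alpha+(\ep-1)(\nu\zeta)^\alpha=0\qquad\text{for }\alpha=1,\dots,N .
\end{equation}

\begin{lemma}\label{L:red}
For every $H$ there is a vector $v\in\R^N$, depending continuously on $(\nu,\ep,H)$, such that $(H^\alpha-v^\alpha I)_\alpha$ is admissible and $b(\rho)|v|\le|\Div\sigma|$. Consequently, if $|G'|\le C$ and $[\sigma,G(\sigma)]\ge c\,b(\rho)^2|H|^2$ for all admissible $H$, then \eqref{point} holds.
\end{lemma}

\begin{proof}
The vector $v$ must solve $\big(nI+(\ep-1)\nu\nu^T\big)v=\Div\sigma/b(\rho)$, and the eigenvalues of this symmetric matrix are at least $n-1\geq1$. For fixed $\nabla u$, the expression $[\sigma,G(\sigma)]$ is a quadratic form in $H$, bounded by $Cb(\rho)^2|H|^2$. The second assertion thus follows from Young's inequality.
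\end{proof}

All maps $G$ below are equivariant: $G(RYO)=RG(Y)O$ for orthogonal matrices $R,O$. We may therefore rotate the domain and the target so that $\nu$ is diagonal, with nonnegative entries, at the point under consideration.

\subsection{The plane}

Let $n=2$. For $\nu\in\R^{N\times2}$ with $|\nu|=1$, put $M=\nu^T\nu$ and $S=2\sqrt{\det M}\in[0,1]$. Denote by $\mathcal F$ the class of functions
\[
h(S)=S+S(1-S^2)\,k(S^2),\qquad k\in C^\infty([0,1]),
\]
and associate with $h\in\mathcal F$ the smooth equivariant map
\[
\Gamma_h(\nu)=\nu+2k(4\det M)\,\nu\,\big(|M|^2I-M\big).
\]
If $\nu$ has rank one, then $\Gamma_h(\nu)=\nu$. If $\nu=\diag(t_1,t_2)$ and $d=t_1^2-t_2^2$, then $S=2t_1t_2$, $S^2+d^2=1$, and $\Gamma_h(\nu)=\diag(g_1,g_2)$ with $g_1=t_1(1-2kt_2^2d)$ and $g_2=t_2(1+2kt_1^2d)$. Hence
\begin{equation}\label{g}
t_1g_1+t_2g_2=1,\qquad t_2g_1+t_1g_2=h(S).
\end{equation}

Consider first the model case in which $b(t)=t^\ep$ and
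\begin{equation}\label{model}
\tau=\frac W{b(\rho)}\,\Gamma_h(\nu),\qquad W=\big(\rho\, b(\rho)\big)^\gamma,\qquad\gamma>0 .
\end{equation}
Then $[\sigma,\tau]=W\mathcal Q_h$, where
\begin{equation}\label{Qh}
\mathcal Q_h=\sum_{\alpha,i,j}\big(\partial_j\nu+\ep\zeta_j\nu\big)^\alpha_i\,\Big(\Gamma_h'(\nu)\partial_i\nu+\big(\gamma(1+\ep)-\ep\big)\zeta_i\Gamma_h(\nu)\Big)^\alpha_j .
\end{equation}
By \eqref{der}, $\mathcal Q_h$ is a quadratic form in $H$ whose coefficients depend continuously on $(\gamma,\ep,\nu)$. The next lemma splits it into forms in two variables.

\begin{lemma}\label{L:formula}
Let $\nu=\diag(t_1,t_2)$ with $t_1,t_2>0$ and $d\ne0$, and let $H$ be admissible. Set $\vt=\frac{1-\ep}{1+\ep}$ and
\[
F_d(\xi,e)=2h'(S)\,\xi^2+\Big(\gamma\,\frac{h(S)-S}{d}-\vt Sh'(S)\Big)\xi e+\frac\gamma2(1-\vt d)\,e^2 .
\]
There are numbers $\xi_1,e_1,\xi_2,e_2$ such that $|H^1|^2+|H^2|^2\le C(\xi_1^2+e_1^2+\xi_2^2+e_2^2)$ and
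\begin{equation}\label{formula}
\mathcal Q_h=F_d(\xi_1,e_1)+F_{-d}(\xi_2,e_2)+\frac{h(S)}S\sum_{\alpha\ge3}|H^\alpha|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a quadratic polynomial with $\nabla u(0)=\nu$ and $\nabla^2u=H$, and let $\tau$ be as in \eqref{model}. Then $\mathcal Q_h=[\sigma,\tau]$ at $0$. The singular values are simple and positive, so near $0$ we can write
\[
\nu=R\diag(t_1,t_2)\,O,\qquad\sigma=R\diag(\mu_1,\mu_2)\,O,\qquad\tau=R\diag(\lambda_1,\lambda_2)\,O .
\]
Here $t_i$, $\mu_i=b(\rho)t_i$ and $\lambda_i=Wg_i/b(\rho)$ are smooth functions, and $R,O$ are smooth orthogonal matrices equal to the identity at $0$. From now on everything is evaluated at $0$, where the derivatives of $R$ and $O$ are antisymmetric.

For $\alpha\ge3$ we have $\partial_j\sigma^\alpha_i=H^\alpha_{ij}$ and $\partial_i\tau^\alpha_j=(g_j/t_j)H^\alpha_{ij}$. By \eqref{adm} the matrix $H^\alpha$ is trace-free, so its two columns have the same length. Its contribution to $[\sigma,\tau]$ is therefore $\frac12(g_1/t_1+g_2/t_2)|H^\alpha|^2=\frac{h(S)}S|H^\alpha|^2$.

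The eight terms with $\alpha\le2$ form two groups, which are exchanged by swapping the indices $1$ and $2$. The first group is
\[
T=\partial_1\sigma^1_1\,\partial_1\tau^1_1+\partial_2\sigma^1_2\,\partial_2\tau^1_2+\partial_2\sigma^2_1\,\partial_1\tau^2_2+\partial_1\sigma^2_2\,\partial_2\tau^2_1 .
\]
Let a dot denote $\partial_1$, and put $\psi=\partial_2R_{21}$ and $\chi=\partial_2O_{12}$. Then
\[
\partial_1\sigma^i_i=\dot\mu_i,\qquad\partial_2\sigma^1_2=\mu_1\chi-\mu_2\psi,\qquad\partial_2\sigma^2_1=\mu_1\psi-\mu_2\chi,
\]
and the same formulas hold for $\tau$ with $\lambda_i$, and for $\nu$ with $t_i$. The equation $\Div\sigma^1=0$ reads $\dot\mu_1=\mu_2\psi-\mu_1\chi$. Using it in the first two terms of $T$, and then using \eqref{g}, we get
\begin{equation}\label{T}
T=\psi\,\partial_1(\mu_2\lambda_1+\mu_1\lambda_2)-\chi\,\partial_1(\mu_1\lambda_1+\mu_2\lambda_2)=\psi\,\partial_1\big(Wh(S)\big)-\chi\,\partial_1W .
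\end{equation}

Write $\dot t_1=-t_2w$, $\dot t_2=t_1w$, $z=\zeta_1$ and $e=(1+\ep)z$. Then $\dot W=\gamma e$, $\dot S=2dw$ and $H^1_{11}=t_1z-t_2w$. The symmetry of $H^2$ and the equation $\Div\sigma^1=0$ give
\[
H^2_{12}=t_1\psi-t_2\chi=t_1w+t_2z,\qquad H^1_{22}=t_1\chi-t_2\psi=t_2w-\ep t_1z .
\]
Forming the combinations $t_1H^2_{12}+t_2H^1_{22}$ and $t_2H^2_{12}-t_1H^1_{22}$, we find
\[
\xi:=d\psi=w+\tfrac12\vt Se,\qquad S\psi-\chi=(t_2^2+\ep t_1^2)z=\tfrac12(1-\vt d)e .
\]
Hence \eqref{T} becomes
\[
T=\gamma e\big((h-S)\psi+S\psi-\chi\big)+2h'w\,d\psi=F_d(\xi,e).
\]
Moreover, $H^1_{11}$, $H^1_{22}$ and $H^2_{12}$ are bounded by $C(|\xi|+|e|)$. The second group is treated in the same way, with $-d$ in place of $d$, and accounts for $H^2_{22}$, $H^2_{11}$ and $H^1_{12}$.
\end{proof}

The choice $\tau=\sigma$ corresponds to $h(S)=S$ and $\gamma=2\ep/(1+\ep)$. When $\gamma$ is small, a better choice is a smoothed version of $S^\gamma$.

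\begin{lemma}\label{L:h}
For every $\gamma>0$ there are $h\in\mathcal F$ and $c_\gamma>0$ such that $\mathcal Q_h\ge c_\gamma|H|^2$ for all $\nu$, all $\ep\in[\ep_0,\ep_1]$ and all admissible $H$.
\end{lemma}

\begin{proof}
Choose $\vt_0<1$ such that $|\vt|\le\vt_0$ for $\ep\in[\ep_0,\ep_1]$. It is enough to find $h\in\mathcal F$ with $h'>0$ on $[0,1]$ and
\begin{equation}\label{disc}
\Big(\gamma\,\frac{h-S}d-\vt Sh'\Big)^2<4\gamma h'(1-\vt d)\qquad\text{for }S\in[0,1],\quad d=\sqrt{1-S^2},\quad|\vt|\le\vt_0 .
\end{equation}
Here $(h-S)/d=Sd\,k(S^2)$ is continuous on $[0,1]$. Indeed, \eqref{disc} is invariant under $(d,\vt)\mapsto(-d,-\vt)$, so by compactness it makes both $F_d$ and $F_{-d}$ uniformly positive definite. Also $h(S)/S\ge\min h'$. Lemma \ref{L:formula} then gives the claim when $0<S<1$. The remaining matrices $\nu$ follow by approximation, with $H$ corrected as in Lemma \ref{L:red}.

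If $\gamma\ge1$, then $h(S)=S$ satisfies \eqref{disc}, because $S^2\le2(1-d)\le2(1-\vt d)$.

Let $0<\gamma<1$, and consider first $h_0(S)=S^\gamma$ on $(0,1]$. Put $\eta=(1-S^{1-\gamma})/d$, with $\eta=0$ at $S=1$. Since $0\le1-S^{1-\gamma}\le d^2$, we have $0\le\eta\le d$. For $h_0$, inequality \eqref{disc} reads $S^{1+\gamma}(\eta-\vt)^2<4(1-\vt d)$. We claim that in fact
\begin{equation}\label{key}
S^{1+\gamma}(\eta-\vt)^2\le2(1-\vt d)\qquad\text{for }|\vt|\le1 .
\end{equation}
By convexity in $\vt$ it suffices to check $\vt=\pm1$. For $\vt=-1$ the left-hand side is at most $(1+d)^2\le2(1+d)$. For $\vt=1$ we have $0\le1-\eta\le1-d\eta=S^{1-\gamma}$, so the left-hand side is at most $S^{3-\gamma}\le S^2\le2(1-d)$. This proves \eqref{key}.

It remains to remove the singularity at $S=0$. For $\delta>0$ set
\[
h_\delta(S)=S\Big(\frac{1+\delta}{S^2+\delta}\Big)^{\frac{1-\gamma}2}.
\]
Then $h_\delta\in\mathcal F$, $h_\delta'>0$, $S\le h_\delta\le1$ and $\gamma h_\delta\le Sh_\delta'\le h_\delta$. Furthermore, $h_\delta-S\le(1-S)h_\delta\le d\,h_\delta$. For $h=h_\delta$ the left-hand side of \eqref{disc} is thus at most $4h_\delta$, while the right-hand side is at least $4\gamma^2(1-\vt_0)h_\delta/S$. Hence \eqref{disc} holds for $0\le S<S_0:=\gamma^2(1-\vt_0)$, whatever $\delta$ is.

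On $[S_0,1]$ we have $h_\delta\to h_0$ in $C^1$ as $\delta\to0$. Since $h_\delta(1)=h_0(1)$ and $1-S\le d$, also $(h_\delta-h_0)/d\to0$ uniformly there. By \eqref{key}, inequality \eqref{disc} holds on $[S_0,1]$ if $\delta$ is small.
\end{proof}

For a general function $a$ the exponent $\gamma$ has to vary with $\rho$. We arrange for it to vary slowly. The result is stated for a general weight, in view of Theorem \ref{T:harm}.

\begin{proposition}\label{P:plane}
Let $n=2$ and $\gamma_0>0$. Let $\omega:\R\to\R$ be Lipschitz continuous with $\gamma_0\le\omega'\le2$, and set $W_0(t)=\exp\omega\big(\log(tb(t))\big)$. There is a map $G\in C^1(\R^{N\times2}\setminus\{0\},\R^{N\times 2})$, satisfying (ii) of Theorem \ref{T:point}, such that
\[
\frac{|G(\sigma)|}{|\sigma|}+|G'(\sigma)|\le C\,\frac{W_0(\rho)}{b(\rho)^2},\qquad\text{and}\qquad[\sigma,G(\sigma)]\ge c\,W_0(\rho)|H|^2\quad\text{for admissible }H .
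\]
The constants depend only on $N,\ep_0,\ep_1,\gamma_0$.
\end{proposition}

\begin{proof}
By \eqref{Qh}, a function $h$ provided by Lemma \ref{L:h} for some $\gamma$ also serves for all nearby values, with half the constant. Hence there are $h_1,\dots,h_L\in\mathcal F$, a smooth partition of unity $\chi_1,\dots,\chi_L$ on $[\gamma_0,2]$, and $c_1>0$, such that
\[
\sum_l\chi_l(\gamma)\,\mathcal Q_{h_l}\ge c_1|H|^2\qquad\text{for }\gamma\in[\gamma_0,2]\text{ and admissible }H .
\]
Let $\omega_T$ be the mollification of $\omega$ at scale $T$. Then $|\omega_T-\omega|\le2T$, $\gamma_0\le\omega_T'\le2$ and $|\omega_T''|\le C/T$. For $Y=b(\rho)\nu$ with $\rho>0$ and $|\nu|=1$, define
\[
G(Y)=\frac W{b(\rho)}\sum_l\chi_l(\gamma)\,\Gamma_{h_l}(\nu),\qquad s=\log(\rho b(\rho)),\quad W=e^{\omega_T(s)},\quad\gamma=\omega_T'(s).
\]
We have $\partial_is=(1+\ep)\zeta_i$. Differentiating $W/b(\rho)$ and $\Gamma_{h_l}(\nu)$ produces exactly the terms in \eqref{Qh}, and differentiating $\chi_l(\gamma)$ produces terms containing $\omega_T''$. Thus, for admissible $H$,
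\[
[\sigma,G(\sigma)]\ge W\Big(c_1-\frac CT\Big)|H|^2,
\]
with $C$ independent of $T$. Fix $T=2C/c_1$. Then $W$ is comparable to $W_0(\rho)$, and the lower bound follows. The bounds for $G$ and $G'$ follow from \eqref{range}, and (ii) holds because $\Gamma_{h_l}(\nu)=\nu$ if $\nu$ has rank one.
\end{proof}

\subsection{Higher dimensions}

Let $n\ge3$, and set
\[
\varkappa=\frac n{n-1},\qquad\vt_n=\frac{2-p_n}{p_n}=\frac{\sqrt{3n^2-2n}-n}{n-1},\qquad\beta_n=1-\frac{\vt_n^2}4,\qquad K=\frac{\vt_n^3}{\beta_n}.
\]
Then
\begin{equation}\label{thn}
\vt_n^2=2\varkappa(1-\vt_n).
\end{equation}
Since $\varkappa\le\frac32$, this gives $0<\vt_n<\frac45$, and hence $\beta_n>\frac{21}{25}$ and $K<1$. The algebraic core of the proof is the following lemma.

\begin{lemma}\label{L:high}
Let $t\in\R^n$ be a unit vector, let $m_j=t_j^2$ and $\phi_j=K(2m_j-1)_+$, and fix an index $k$. For $w\in\R^n$ with $w\cdot t=0$, and $z\in\R$, set
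\[
Q_k=\varkappa(w_k+\ep t_kz)^2+2\sum_{j\ne k}(w_j+t_jz)(w_j+\ep t_jz)+2(1-m_k+\ep m_k)\,z\sum_j\phi_jt_jw_j .
\]
Then $Q_k\ge c(|w|^2+z^2)$ for all $\ep\in[\ep_0,\ep_1]$.
\end{lemma}

\begin{proof}
Write $m=m_k$.

\emph{Step 1: $Q_k\ge0$ if $\ep=p_n-1$.} By continuity we may assume that $0<m<1$. Abbreviate $\vt=\vt_n$ and $\beta=\beta_n$, and put
\[
e=(1+\ep)z,\qquad v=t_kw_k,\qquad d=1-2m,\qquad x=\vt d,\qquad\bar\phi=\frac1{1-m}\sum_{j\ne k}m_j\phi_j .
\]
Then $z=\frac{1+\vt}2e$, $\ep z=\frac{1-\vt}2e$ and $2(1-m+\ep m)z=(1+x)e$. For $j\ne k$ write $w_j=w_j'-t_jv/(1-m)$, so that $\sum_{j\ne k}t_jw_j'=0$. Expanding and using \eqref{thn}, we obtain
\[
Q_k=Uv^2-2\Big(\beta+\frac{1+x}2(\bar\phi-\phi_k)\Big)ve+Ve^2+2|w'|^2+(1+x)e\sum_{j\ne k}(\phi_j-\bar\phi)t_jw_j',
\]
where
\[
U=\frac\varkappa m+\frac2{1-m},\qquad V=\frac{\varkappa(1-\vt)^2m}4+\frac{(1-\vt^2)(1-m)}2 .
\]
Let $\ell=\frac12(1+x)Kd$. If $m\ge\frac12$, then $\phi_k=-Kd$ and $\phi_j=0$ for $j\ne k$. If $m<\frac12$, then $\phi_k=0$ and $0\le\phi_j\le Kd$ for $j\ne k$. In both cases
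\[
\Big(\beta+\frac{1+x}2(\bar\phi-\phi_k)\Big)^2\le(\beta+\ell)^2,\qquad\sum_{j\ne k}m_j(\phi_j-\bar\phi)^2\le\frac{(1-m)K^2d^2}4 .
\]
By the second inequality, the last two terms of $Q_k$ add up to at least $-\frac18(1-m)\ell^2e^2$. Since $U(1-m)\le2/m$, it therefore suffices to show that
\begin{equation}\label{goal}
\Big(1+\frac1{4m}\Big)\ell^2\le UV-\beta^2-2\beta\ell .
\end{equation}
By \eqref{thn},
\[
UV=\frac{\vt^4}{16}+1-\vt^2+\frac{\vt^2}4\Big((1+\vt)\frac{1+d}{1-d}+(1-\vt)\frac{1-d}{1+d}\Big)=\beta^2+\vt^2\,\frac{d^2+x}{1-d^2},
\]
and $2\beta\ell=\vt^2x(1+x)$. Thus the right-hand side of \eqref{goal} equals
\[
\frac{\vt^2d^2}{1-d^2}\,\big(1-\vt^2+x+x^2\big).
\]
On the other hand, $(1+\frac1{4m})(1-d^2)=(4m+1)(1-m)\le\frac{25}{16}$ and $\frac{5\vt^2}{8\beta}\le\frac{10}{21}<\frac12$. The left-hand side of \eqref{goal} is therefore at most
\[
\frac{\vt^2d^2}{1-d^2}\Big(\frac{5\vt^2}{8\beta}\Big)^2(1+x)^2\le\frac{\vt^2d^2}{1-d^2}\,\frac{(1+x)^2}4 .
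\]
Now \eqref{goal} follows from
\[
1-\vt^2+x+x^2-\tfrac14(1+x)^2=\tfrac34\big(x+\tfrac13\big)^2+\tfrac23-\vt^2>0 .
\]

\emph{Step 2: general $\ep$.} In terms of $y=\ep z$ and $q=1/\ep$,
\[
Q_k=Q(q):=\varkappa(w_k+t_ky)^2+2\sum_{j\ne k}(w_j+qt_jy)(w_j+t_jy)+2\big(m+q(1-m)\big)y\sum_j\phi_jt_jw_j ,
\]
which is affine in $q$. By Step 1, $Q(q_n)\ge0$ for $q_n=1/(p_n-1)$. Since $\varkappa\ge1$, $w\cdot t=0$ and $0\le\phi_j\le K$,
\[
Q(0)\ge|w|^2+my^2-2Km|y||w|\ge(1-K)|w|^2 .
\]
If $\ep\in[\ep_0,\ep_1]$, then $q$ lies in a compact subinterval of $(0,q_n)$. Hence $Q(q)\ge(1-q/q_n)Q(0)\ge c|w|^2$. Also $Q(q)=(\varkappa m+2q(1-m))y^2$ when $w=0$, so that $Q(q)\ge cy^2-C|w|^2$ for all $w$. A convex combination of the last two bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:point}]
If $n=2$, apply Proposition \ref{P:plane} with $W_0=b^2$. This is allowed, since the corresponding function $\omega$ satisfies $\omega'=2\ep/(1+\ep)\in[\ep_0,2]$. Set $G(0)=0$ and conclude by Lemma \ref{L:red}.

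Let $n\ge3$. Denote by $m_{\max}(\nu)$ the largest eigenvalue of $\nu^T\nu$, and define
\[
G(Y)=\theta(Y/|Y|)\,Y,\qquad\log\theta(\nu)=K\big(m_{\max}(\nu)-\tfrac12\big)_+^2 .
\]
The function $m_{\max}$ is Lipschitz continuous. Where it exceeds $\frac12$ it is a simple eigenvalue, and hence smooth. Thus $\theta\in C^1$, $\theta\ge1$, and (i) and (ii) hold.

To prove (iii) we may assume that $N\ge n$, by adding zero components to $u$, and that $\nu=\diag(t_1,\dots,t_n)$ at the given point. Let $H$ be admissible, and put $w^k_j=H^j_{jk}-t_j\zeta_k$. Then $w^k\cdot t=0$. By \eqref{der},
\[
\partial_k\log\theta=2\sum_j\phi_jt_jw^k_j,\qquad\sum_{\alpha,j}\sigma^\alpha_j\,\partial_j\sigma^\alpha_k=b(\rho)^2(1-m_k+\ep m_k)\zeta_k,
\]
and
\[
\frac{[\sigma,\sigma]}{b(\rho)^2}=\sum_{k=1}^n\Big((w^k_k+\ep t_k\zeta_k)^2+2\sum_{j\ne k}(w^k_j+t_j\zeta_k)(w^k_j+\ep t_j\zeta_k)\Big)+\sum_{\alpha\notin\{i,j\}}(H^\alpha_{ij})^2 .
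\]
Equation \eqref{adm} states that $\sum_{j\ne k}H^k_{jj}=-(w^k_k+\ep t_k\zeta_k)$. The last sum above thus equals $Z+\frac1{n-1}\sum_k(w^k_k+\ep t_k\zeta_k)^2$ for some $Z\ge0$. Consequently,
\[
[\sigma,G(\sigma)]=\theta\Big([\sigma,\sigma]+\sum_k\partial_k\log\theta\sum_{\alpha,j}\sigma^\alpha_j\,\partial_j\sigma^\alpha_k\Big)=\theta\,b(\rho)^2\Big(Z+\sum_kQ_k\Big),
\]
where $Q_k$ is the form of Lemma \ref{L:high} evaluated at $(w^k,\zeta_k)$. Since $|H|^2\le Z+C\sum_k(|w^k|^2+\zeta_k^2)$, Lemmas \ref{L:high} and \ref{L:red} yield \eqref{point}.
\end{proof}

\begin{remark}\label{nogo}
For the $p$-Laplacian, the maps $G$ built above are equivariant and positively $1$-homogeneous. If $n\ge3$ and $1<p\le1.02$, no map with these two properties satisfies \eqref{point}.

To see this, take $\nabla u=\nu=2^{-1/2}\diag(1,1,0,\dots,0)$ at a point. By symmetry, $G(\nu)=\theta\nu$ for some $\theta\in\R$. The derivative $G'(\nu)$ acts as multiplication by $\theta$ on $\nu$ and on the directions tangent to the orbit of $\nu$. It acts as multiplication by some $\theta'\in\R$ on trace-free symmetric upper left $2\times2$ blocks. Consider the admissible Hessian whose only nonzero entries are
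\[
H^1_{11}=1+w,\qquad H^2_{12}=H^2_{21}=1-w,\qquad H^1_{22}=1-p-w-r,\qquad H^1_{33}=r .
\]
Then \eqref{der} gives
\[
[\sigma,G(\sigma)]=\theta\Big(2p(p-1)+\tfrac{3p-2}2r+\tfrac32r^2\Big)+\theta'\Big(4w^2+\big(2w+\tfrac r2\big)(r+p-2)\Big).
\]
If $|r|\le2-p$, the coefficient of $\theta'$ vanishes for some real $w$. The coefficient of $\theta$ is positive for $r=0$ and negative for $r=-\frac16$. Hence $[\sigma,G(\sigma)]$ cannot be positive for both Hessians. This limits the method only, and is not a counterexample to regularity.
\end{remark}

\section{Function spaces and approximating operators}\label{S:spaces}

Let $B(t)=\int_0^tb(s)\,ds$. By \eqref{range},
\begin{equation}\label{growth}
\lambda^{\ep_0}b(t)\le b(\lambda t)\le\lambda^{\ep_1}b(t)\quad\text{for }\lambda\ge1,\qquad B(t)\le tb(t)\le(1+\ep_1)B(t).
\end{equation}
The Orlicz--Sobolev space $W^{1,B}(\Omega)$ consists of the functions $u$ with $\int_\Omega\big(B(|u|)+B(|\nabla u|)\big)dx<\infty$. Its subspace $W^{1,B}_0(\Omega)$ consists of those whose extension by zero is weakly differentiable in $\R^n$. We omit the target spaces from the notation.

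We use the following standard facts on a bounded Lipschitz domain $D$. The space $C_0^\infty(D)$ is dense in $W^{1,B}_0(D)$. A function in $W^{1,1}(D)$ with $\int_DB(|\nabla u|)\,dx<\infty$ belongs to $W^{1,B}(D)$. Finally, $W^{1,B}(D)\subset L^{n'}(D)$, where $n'=n/(n-1)$.

Given $f\in L^n(D)$, a function $u\in W^{1,B}(D)$ is a \emph{weak solution} in $D$ if
\[
\int_DA(\nabla u)\cdot\nabla\varphi\,dx=\int_Df\cdot\varphi\,dx
\]
for all $\varphi\in C_0^\infty(D)$, or equivalently for all $\varphi\in W^{1,B}_0(D)$. Since $A$ is strictly monotone, two weak solutions whose difference lies in $W^{1,B}_0(D)$ coincide. A local weak solution in $\Omega$ is a weak solution in every ball compactly contained in $\Omega$.

We call $a$ \emph{regular} if it is constant near $0$ and near $\infty$. In this case $A$ is of class $C^1$, Lipschitz continuous and strongly monotone, and $W^{1,B}=W^{1,2}$. By the method of difference quotients (see \cite[Chapter 8]{Gi}), solutions with $f\in L^2$ then belong to $W^{2,2}_{\loc}$. They belong to $W^{2,2}(\Omega)$ if $\Omega$ is smooth and $u\in W^{1,2}_0(\Omega)$.

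To approximate $a$ by regular functions, choose $\eta_k\in C_0((0,\infty))$ with $0\le\eta_k\le1$ and $\eta_k=1$ on $[1/k,k]$, and set
\[
a_k(t)=a(1)\exp\int_1^t\eta_k(s)\frac{a'(s)}{a(s)}\,ds .
\]
Define $A_k,b_k,B_k$ accordingly. Each $a_k$ is regular, agrees with $a$ on $[1/k,k]$, and satisfies \eqref{range} and \eqref{growth} with the same $\ep_0,\ep_1$. Moreover, $A_k^{-1}\to A^{-1}$ and $B_k\to B$ locally uniformly, and
\begin{equation}\label{coer}
t^{1+\ep_0}+b_k(t)^{1+1/\ep_1}\le C_a\big(1+B_k(t)\big)\qquad\text{for }t\geq0,
\end{equation}
with $C_a$ independent of $k$.

\begin{lemma}\label{L:limit}
Let $D$ be a bounded Lipschitz domain and $f\in L^n(D)$. For infinitely many $k$, let $u_k\in W^{1,2}(D)$ satisfy $-\Div\sigma_k=f$, where $\sigma_k=A_k(\nabla u_k)$. Assume that $\int_D\big(|u_k|+B_k(|\nabla u_k|)\big)dx$ is bounded and that $\{\sigma_k\}$ is bounded in $W^{1,2}_{\loc}(D)$. Then a subsequence of $\{u_k\}$ converges weakly in $W^{1,1+\ep_0}(D)$ to a weak solution $v\in W^{1,B}(D)$ of \eqref{sys}, and $\sigma_k\to A(\nabla v)$ in $L^1(D)$ along it.
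\end{lemma}

\begin{proof}
By \eqref{coer}, $\{u_k\}$ is bounded in $W^{1,1+\ep_0}(D)$ and $\{\sigma_k\}$ is bounded in $L^{1+1/\ep_1}(D)$. By Rellich's theorem we can pass to a subsequence such that $u_k\rightharpoonup v$, and $\sigma_k\to\bar\sigma$ a.e.\ and in $L^1(D)$. Then $\nabla u_k=A_k^{-1}(\sigma_k)\to A^{-1}(\bar\sigma)$ a.e., and so $\bar\sigma=A(\nabla v)$. Fatou's lemma gives $v\in W^{1,B}(D)$, and the equation passes to the limit.
\end{proof}

Theorem \ref{T:point} enters the estimates through the next lemma. We denote by $\mathbf n$ the outer unit normal, and we orient $\mathcal B$ so that $\tr\mathcal B=\Div_{\partial\Omega}\mathbf n$. Thus $\tr\mathcal B\ge0$ for convex domains.

\begin{lemma}\label{L:int}
Let $a$ be regular and satisfy \eqref{range}. Let $\Omega$ be a smooth bounded domain, $u\in W^{2,2}(\Omega)$ and $\varphi\in C^\infty(\R^n)$. Assume that either $u=0$ on $\partial\Omega$, or $\varphi\in C_0^\infty(\Omega)$. Then
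\begin{equation}\label{int}
\int_\Omega\varphi^2|\nabla\sigma|^2dx\le C\int_\Omega\big(\varphi^2|\Div\sigma|^2+|\nabla\varphi|^2|\sigma|^2\big)dx+C\int_{\partial\Omega}\varphi^2|\sigma|^2(\tr\mathcal B)_-\,d\hh .
\end{equation}
\end{lemma}

\begin{proof}
The map $u\mapsto\sigma$ is continuous from $W^{2,2}$ to $W^{1,2}$. By density we may thus assume that $u\in C^\infty(\overline\Omega)$, keeping the boundary condition if there is one. Then $\sigma\in C^1(\overline\Omega)$, and $\tau=G(\sigma)$ is Lipschitz continuous. With $X=X(\sigma,\tau)$, identity \eqref{id} gives
\begin{equation}\label{parts}
\int_\Omega\varphi^2[\sigma,\tau]\,dx=\int_\Omega\big(\varphi^2\Div\sigma\cdot\Div\tau+X\cdot\nabla(\varphi^2)\big)dx-\int_{\partial\Omega}\varphi^2X\cdot\mathbf n\,d\hh .
\end{equation}
This formula involves first derivatives only, so it extends from smooth $\sigma$ to $\sigma\in C^1(\overline\Omega)$ by approximating $\sigma$ with $\tau$ held fixed.

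If $u=0$ on $\partial\Omega$, then $\sigma=v\otimes\mathbf n$ there for some $v\in C^1(\partial\Omega,\R^N)$. By (i) and (ii) of Theorem \ref{T:point}, $\tau=g\sigma$ on $\partial\Omega$ with $0\le g\le C$. Hence
\[
X\cdot\mathbf n=g\sum_\alpha v^\alpha\big(\Div\sigma^\alpha-\mathbf n\cdot\partial_{\mathbf n}\sigma^\alpha\big)=g\sum_\alpha v^\alpha\Div_{\partial\Omega}(v^\alpha\mathbf n)=g\,|\sigma|^2\tr\mathcal B .
\]
Inequality \eqref{point} holds a.e.\ in $\Omega$, because $\nabla\sigma=0$ a.e.\ on $\{\sigma=0\}$. Also $|\nabla\tau|\le C|\nabla\sigma|$ and $|X|\le C|\sigma||\nabla\sigma|$. Now \eqref{int} follows from \eqref{parts} and Young's inequality.
\end{proof}

\section{Second-order regularity: local solutions}\label{S:local}

Let $f\in L^2_{\loc}(\Omega)$. Following \cite{BCDM}, whose definition is modelled on \cite{DHM}, we consider approximately differentiable functions $u$ with $b(|\nabla u|)\in L^1_{\loc}(\Omega)$, where $\nabla u$ is the approximate gradient. Such a function is an \emph{approximable local solution} if there are smooth functions $f_j\to f$ in $L^2_{\loc}(\Omega)$, and local weak solutions $u_j$ with data $f_j$, such that $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e., and
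\[
\int_{\Omega'}b(|\nabla u_j|)\,dx\to\int_{\Omega'}b(|\nabla u|)\,dx\qquad\text{for every open set }\Omega'\Subset\Omega .
\]

\begin{proof}[Proof of Theorem \ref{T:loc}]
\emph{Step 1.} We prove \eqref{locest} when $a$ is regular and $u\in W^{1,2}(B_{2R})$ is a solution in $B_{2R}$ with $f\in L^2(B_{2R})$. Replacing $u$ by $u(R\,\cdot)/R$, we may take $R=1$. Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put $F=\eta^{n+1}\sigma$. Lemma \ref{L:int} with $\varphi=\eta^{n+1}$ gives
\[
\|\nabla F\|_{L^2}^2\le C\|f\|_{L^2(B_2)}^2+C\int\eta^{2n}|\sigma|^2dx .
\]
By the inequalities of H\"older and Sobolev,
\[
\int\eta^{2n}|\sigma|^2dx=\int|F|^{\frac{2n}{n+1}}|\sigma|^{\frac2{n+1}}dx\le\|F\|_{L^{2n'}}^{\frac{2n}{n+1}}\|\sigma\|_{L^1(B_2)}^{\frac2{n+1}}\le C\|\nabla F\|_{L^2}^{\frac{2n}{n+1}}\|\sigma\|_{L^1(B_2)}^{\frac2{n+1}} .
\]
Young's inequality yields $\|\nabla F\|_{L^2}\le C(\|f\|_{L^2(B_2)}+\|\sigma\|_{L^1(B_2)})$, and \eqref{locest} follows from Poincar\'e's inequality for $F$.

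\emph{Step 2.} Let $a$ be general, and let $u$ be a local weak solution with $f\in L^n_{\loc}(\Omega)$. Put $D=B_{2R}$. Mollification provides $v_j\in C^\infty(\overline D)$ with $v_j\to u$ in $W^{1,B}(D)$. Choose $k=k(j)$ strictly increasing and so large that
\[
\int_DB_k(|\nabla v_j|)\,dx\le\int_DB(|\nabla v_j|)\,dx+1 .
\]
Let $u_k$ minimize $\int_D\big(B_k(|\nabla v|)-f\cdot v\big)dx$ over $v\in v_j+W^{1,2}_0(D)$. Comparing $u_k$ with $v_j$ and using Sobolev's inequality, we get
\[
\int_DB_k(|\nabla u_k|)\,dx\le\int_DB_k(|\nabla v_j|)\,dx+C\|f\|_{L^n(D)}\|\nabla u_k-\nabla v_j\|_{L^1(D)} .
\]
By \eqref{coer}, the left-hand side is bounded independently of $j$, and so are $\|u_k\|_{L^1(D)}$ and $\|\sigma_k\|_{L^1(D)}$. Step 1, applied on small balls, shows that $\{\sigma_k\}$ is bounded in $W^{1,2}_{\loc}(D)$.

The limit $v$ given by Lemma \ref{L:limit} is a weak solution with $v-u\in W^{1,B}_0(D)$, so $v=u$. Thus $\sigma_k\to\sigma$ in $L^1(D)$, and \eqref{locest} passes from $u_k$ to $u$ by weak lower semicontinuity.

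\emph{Step 3.} If $u$ is an approximable local solution, apply Step 2 to the functions $u_j$ in the definition. The right-hand sides of \eqref{locest} converge to the one for $u$, and $A(\nabla u_j)\to\sigma$ a.e. Weak compactness in $W^{1,2}(B_R)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:harm}]
By \cite{Uh,AF}, $\nabla u$ is locally H\"older continuous, and hence $u$ is smooth in $\{\nabla u\ne0\}$. By Theorem \ref{T:loc}, $\sigma\in W^{1,2}_{\loc}(\Omega)$. If $\beta\ge p-1$, then $|\nabla u|^{\beta-1}\nabla u$ is a locally Lipschitz function of the locally bounded field $\sigma$, and we are done.

Let $0<\beta<p-1$ and $\lambda>0$. Apply Proposition \ref{P:plane} with $W_0(t)=\min\{t^{2\beta},\lambda^2t^{2p-2}\}$ and $\gamma_0=2\beta/p$. The constants do not depend on $\lambda$. Since $W_0\le\lambda^2b^2$, the map $G$, extended by $G(0)=0$, is Lipschitz continuous. Thus $\tau=G(\sigma)\in W^{1,2}_{\loc}(\Omega)$, and by density \eqref{parts} holds, with no boundary term, for $\varphi\in C_0^\infty(\Omega)$.

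We have $\Div\sigma=0$, and $|X|\le CW_0(\rho)|H|$ in $\{\nabla u\ne0\}$. Also $W_0(\rho)|H|^2\le C\lambda^2|\nabla\sigma|^2$ is locally integrable. Young's inequality gives
\[
\int_{\{\nabla u\ne0\}}\varphi^2W_0(\rho)|H|^2dx\le C\int_\Omega|\nabla\varphi|^2|\nabla u|^{2\beta}dx .
\]
The field $F_\lambda=\sqrt{W_0(\rho)}\,\nu$, set equal to zero where $\nabla u=0$, is a Lipschitz function of $\sigma$. Its gradient vanishes a.e.\ on $\{\nabla u=0\}$ and satisfies $|\nabla F_\lambda|^2\le CW_0(\rho)|H|^2$ elsewhere. Hence $\{F_\lambda\}$ is bounded in $W^{1,2}_{\loc}(\Omega)$, and it converges pointwise to $|\nabla u|^{\beta-1}\nabla u$ as $\lambda\to\infty$.
\end{proof}

\section{Second-order regularity: Dirichlet problems}\label{S:global}

The weak solution to \eqref{dir} is the one in $W^{1,B}_0(\Omega)$. Given $f\in L^2(\Omega)$, an approximately differentiable function $u$ is an \emph{approximable solution} to \eqref{dir} if there are $f_j\in C_0^\infty(\Omega)$, with $f_j\to f$ in $L^2(\Omega)$, whose weak solutions $u_j$ satisfy $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e.\ in $\Omega$.

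The lower-order terms are controlled by an $L^1$-bound for the stress. Such a bound is proved in \cite{BCDM}, where it is stated for a smaller range of indices. We include a short proof that covers ours.

\begin{lemma}\label{L:L1}
Let $a$ be regular and satisfy \eqref{range}, let $\Omega$ be bounded, and let $u\in W^{1,2}_0(\Omega)$ solve \eqref{dir} with $f\in L^2(\Omega)$. Then $\|\sigma\|_{L^1(\Omega)}\le C\|f\|_{L^1(\Omega)}$, where $C=C(n,\ep_0,\ep_1,d_\Omega)$.
\end{lemma}

\begin{proof}
We may assume that $f\ne0$. Choose $\lambda$ with $b(\lambda)=\|f\|_{L^1}$, and replace $b$, $u$, $f$ by $b(\lambda\,\cdot)/b(\lambda)$, $u/\lambda$, $f/b(\lambda)$. This preserves \eqref{range} and reduces the proof to the case $b(1)=\|f\|_{L^1}=1$.

Put $\delta=\ep_0/(n(1+\ep_1))$, $U=1+|u|$ and $\rho=|\nabla u|$. Test the system with $\phi(|u|)u/|u|$, where $\phi(s)=1-(1+s)^{-\delta}$. Since $0\le\phi\le1$ and $\phi(s)/s\ge\phi'(s)$, we obtain
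\begin{equation}\label{test}
\delta\int_\Omega\rho\,b(\rho)\,U^{-1-\delta}dx\le1 .
\end{equation}
Let $\Psi=b(U)U^{-\delta}$. Then $\Psi-1\in W^{1,2}_0(\Omega)$ and $\Psi\ge U^{\ep_0-\delta}$. For $\eta\in(0,1)$, distinguishing the cases $\rho\le\eta U$ and $\rho>\eta U$ and using \eqref{growth}, we find
\[
|\nabla\Psi|\le\ep_1b(U)U^{-1-\delta}\rho\le\ep_1\eta\Psi+\ep_1\eta^{-\ep_1}\rho\,b(\rho)\,U^{-1-\delta}.
\]
For small $\eta$, the inequality $\|\Psi-1\|_{L^{n'}}\le C\|\nabla\Psi\|_{L^1}$ and \eqref{test} give $\|\Psi\|_{L^{n'}}\le C$. By the choice of $\delta$,
\[
b(U^{1+\delta})\le\Psi\,U^{\delta(1+\ep_1)}\le\Psi^{n'} .
\]
It remains to integrate the inequality $b(\rho)\le\rho\,b(\rho)U^{-1-\delta}+b(U^{1+\delta})$.
\end{proof}

We need three known facts about a bounded Lipschitz domain $\Omega$. In (b) and (c) we also assume that $\partial\Omega\in W^{2,1}$ and that $\mathcal K_\Omega(r)$ is finite for small $r$. The constants $C$ and $r_0$ depend only on $n,L_\Omega,d_\Omega$.
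\begin{enumerate}
\item[(a)] \cite[Lemma 3.4]{CM2} For every $\delta>0$ there is $C_\delta=C_\delta(n,L_\Omega,d_\Omega)$ such that
\[
\|v\|_{L^2(\Omega)}^2\le\delta\|\nabla v\|_{L^2(\Omega)}^2+C_\delta\|v\|_{L^1(\Omega)}^2\qquad\text{for }v\in W^{1,2}(\Omega).
\]
\item[(b)] \cite[Lemma 3.5]{CM2} If $x\in\partial\Omega$, $r<r_0$, and $v$ is Lipschitz continuous with compact support in $B_r(x)$, then
\[
\int_{\partial\Omega}v^2|\mathcal B|\,d\hh\le C\,\mathcal K_\Omega(r)\int_\Omega|\nabla v|^2dx .
\]
\item[(c)] \cite[Lemma 5.2]{CM2}, see also \cite{An}. There are smooth bounded domains $\Omega_k\supset\Omega$ such that $|\Omega_k\setminus\Omega|\to0$, $L_{\Omega_k}\le C$, $d_{\Omega_k}\le C$ and
\[
\limsup_{r\to0^+}\,\limsup_{k\to\infty}\mathcal K_{\Omega_k}(r)\le C\lim_{r\to0^+}\mathcal K_\Omega(r).
\]
\end{enumerate}

\begin{lemma}\label{L:glob}
Let $\Omega$ be a smooth bounded domain, and let $a,u,f$ be as in Lemma \ref{L:L1}. There is $c_0=c_0(n,N,\ep_0,\ep_1,L_\Omega,d_\Omega)>0$ with the following property. If $\Omega$ is convex, or if $\mathcal K_\Omega(r)\le c_0$ for some $r<r_0$, then
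\[
\|\sigma\|_{W^{1,2}(\Omega)}\le C\|f\|_{L^2(\Omega)} .
\]
The constant $C$ depends only on $n,N,\ep_0,\ep_1,L_\Omega,d_\Omega$ and, in the second case, on $r$.
\end{lemma}

\begin{proof}
Recall that $u\in W^{2,2}(\Omega)$. If $\Omega$ is convex, \eqref{int} with $\varphi=1$ gives $\|\nabla\sigma\|_{L^2}\le C\|f\|_{L^2}$.

In the second case choose smooth functions $\varphi_l$, each supported in a ball of radius $r/4$, with $\sum_l\varphi_l^2=1$ and $\sum_l|\nabla\varphi_l|^2\le Cr^{-2}$ on $\overline\Omega$. Apply \eqref{int} to each $\varphi_l$. If the support of $\varphi_l$ meets $\partial\Omega$, estimate the boundary term by (b), which applies to $v=\varphi_l|\sigma|$ by density. Summing over $l$ gives
\[
\|\nabla\sigma\|_{L^2}^2\le C\|f\|_{L^2}^2+C(1+c_0)r^{-2}\|\sigma\|_{L^2}^2+Cc_0\|\nabla\sigma\|_{L^2}^2,
\]
with $C$ independent of $r$. The last term is absorbed if $c_0$ is small. In both cases we conclude by (a) and Lemma \ref{L:L1}.
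\end{proof}

\begin{proof}[Proof of Theorems \ref{T:conv} and \ref{T:cap}]
If $\Omega$ is convex, let $\Omega_k\supset\Omega$ be smooth convex domains converging to $\Omega$ in the Hausdorff distance. Then $L_{\Omega_k}$ and $d_{\Omega_k}$ are bounded, and $|\Omega_k\setminus\Omega|\to0$. Otherwise, take $\Omega_k$ as in (c). If the constant $c$ in Theorem \ref{T:cap} is small enough, there is a fixed small $r$ such that $\mathcal K_{\Omega_k}(r)\le c_0$ for all large $k$.

Suppose first that $f\in L^n(\Omega)$, and extend $f$ by zero. Let $u_k\in W^{1,2}_0(\Omega_k)$ solve $-\Div A_k(\nabla u_k)=f$ in $\Omega_k$, and extend $u_k$ by zero as well. By Lemma \ref{L:glob}, for large $k$,
\begin{equation}\label{unif}
\|A_k(\nabla u_k)\|_{W^{1,2}(\Omega)}\le C\|f\|_{L^2(\Omega)},
\end{equation}
with $C$ independent of $k$. Testing with $u_k$ gives
\[
\int_{\R^n}B_k(|\nabla u_k|)\,dx\le C\|f\|_{L^n}\|\nabla u_k\|_{L^1}.
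\]
By \eqref{coer} these integrals are bounded, and $\{u_k\}$ is bounded in $W^{1,1+\ep_0}(\R^n)$. Apply Lemma \ref{L:limit} with $D=\Omega$. Since $|\Omega_k\setminus\Omega|\to0$, every weak limit of $\{u_k\}$ in $W^{1,1+\ep_0}(\R^n)$ vanishes a.e.\ outside $\Omega$. The limit $v$ therefore belongs to $W^{1,B}_0(\Omega)$, and is the weak solution $u$. Letting $k\to\infty$ in \eqref{unif} proves the upper bound in \eqref{globest}.

If $u$ is an approximable solution with $f\in L^2(\Omega)$, apply this bound to the functions $u_j$ in the definition. The fields $A(\nabla u_j)$ are bounded in $W^{1,2}(\Omega)$ and converge a.e.\ to $\sigma$. Hence they converge weakly in $W^{1,2}(\Omega)$, the upper bound holds for $u$, and $-\Div\sigma=f$. In both cases the lower bound in \eqref{globest} follows from $|\Div\sigma|\le\sqrt n\,|\nabla\sigma|$.
\end{proof}

\end{document}
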